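\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm-main}}
\newtheorem*{thmB}{Theorem \ref{thm-parabolic}}
\newtheorem*{thmC}{Theorems \ref{thm-ode} and \ref{thm-rigid}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
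\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\se}{\mathsf e}
\newcommand{\sz}{\mathsf z}
\newcommand{\exd}{\mathrm d}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Jac}{\operatorname{Jac}}

\title[Filtered structures with an infinitesimal symmetry]{Filtered structures of arbitrary symbol\\ with an infinitesimal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhmali and Sagerschnig showed, for three families of parabolic geometries, that a structure with a transverse infinitesimal symmetry can be recovered from a variational structure on the leaf space. We determine all non-degenerate symbol algebras for which such a correspondence holds: it is necessary and sufficient that no defining relation have higher degree than a central element. Under this condition the symmetry need not be transverse. The condition holds for every parabolic grading of depth at least two outside five explicit families. It also holds for the symbols attached to variational systems of $m$ ODEs of any order $r\ge2$, $(r,m)\neq(2,1)$. The quasi-contactification of such a system always determines its symmetry precisely when $m(r-2)>2$, that is, outside the three original families.
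\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article answers the following question. When is a filtered geometric structure with an infinitesimal symmetry determined by the structure it induces on the leaf space, and which structures on the leaf space occur?

The classical instance is the passage from a CR structure with a transverse symmetry to a K\"ahler metric. \v Cap and Sala\v c \cite{CSa} extended it to parabolic contact structures. Makhmali and Sagerschnig \cite[\S4.1]{MS} proved the analogous theorem for \emph{parabolic quasi-contact cone structures}, which live on the cone bundles of $(2,3,5)$ distributions, $(3,6)$ distributions and causal structures. The reductions by transverse symmetries are their \emph{parabolic conformally quasi-symplectic} (PCQ) structures. These include variational scalar fourth order ODEs, variational pairs of third order ODEs, and variational systems of second order ODEs.

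That theorem has two restrictions. It concerns three families of symbols, and it assumes transversality. As noted in \cite[\S4.1]{MS}, transversality usually fails at some point of every fibre of the cone bundle. We remove the second restriction and replace the first by a necessary and sufficient condition.

Several other works are close to ours. Doubrov and Zelenko \cite{DZ} identified the equivalence problem for scalar variational ODEs of order at least six with that for the Monge equations $z'=L$. Anderson and Kruglikov \cite{AK} related integrable extensions of distributions to central extensions of their symbols. Hakavuori, Heikkil\"a and Ikonen \cite{HHI} characterized the contact maps of Carnot groups that lift to central extensions. One of their sufficient criteria asks for a cocycle of maximal weight in the second cohomology of the base, and is a flat counterpart of our condition \eqref{star}. For Lorentzian metrics, Killing fields that are not timelike are treated by Finslerian methods in \cite{CJS}.

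\subsection{Main ingredients}

The first step is to record the reduced structure by the projections of the vector fields generating the distribution. These remain smooth where the symmetry is not transverse, although the filtration they generate drops rank there. We call the result a \emph{quotient structure}. Recovering the original structure is then a lifting problem in the spirit of Rothschild and Stein \cite{RS}, with a prescribed symbol $\fm$ in place of a free one.

The second step uses a presentation of $\fm$. Each defining relation, evaluated on the generating vector fields, is a combination of shorter brackets. If the relations have sufficiently low degree, the coefficients can be read off on the leaf space, and all other structure functions follow from them by differentiation. In particular, the structure functions are smooth across the non-transverse locus.

The last step is to integrate the resulting Lie algebroid. This is an instance of Cartan's generalization of Lie's third theorem, as used in \cite{Br}.

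\subsection{Outline of the article and main results}

In \S\ref{sec-quot} we define quotient structures. In \S\ref{sec-real} we study their realizations. Call a quotient structure \emph{conformally closed} if, near the points of a dense set, it has closed $2$-forms with a prescribed leading part (Definition \ref{def-closed}). The relevant condition on the symbol is
\begin{equation}\label{star}
H^2(\fm)\text{ vanishes in all degrees above the lowest degree of the centre of }\fm. \tag{$*$}
\end{equation}

\begin{thmA}
Let $\fm$ be a fundamental graded Lie algebra with no nonzero central element of degree one. If \eqref{star} holds, symmetry reduction is a one-to-one correspondence between
\begin{enumerate}
\item germs of filtered $G_0$-structures of type $\fm$ with a nowhere vanishing infinitesimal symmetry, given up to a constant factor, and
\item germs of conformally closed quotient structures of type $(\fm,G_0)$ in dimension $\dim\fm-1$.
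\end{enumerate}
Every isomorphism between the reduced germs has a unique lift. If \eqref{star} fails, there are two structures with symmetry that have the same reduction, and for which the identity does not lift.
\end{thmA}

Theorem \ref{thm-real} extends the correspondence to symmetry algebras of any dimension, abelian or not. It also shows that the existence of the symmetry follows from that of the projection. Theorem \ref{thm-obstr} locates the obstructions to being conformally closed in $H^3(\fm)$.

In \S\ref{sec-par} we decide \eqref{star} for parabolic geometries.

\begin{thmB}
Let $\fg$ be a $|k|$-graded real Lie algebra with simple complexification, $k\ge2$. Then $\fg_-$ satisfies \eqref{star} if and only if the complexified grading is none of
\[
(A_l,\{\alpha_i,\alpha_{i+1}\}),\quad (B_l,\{\alpha_l\}),\quad (C_l,\{\alpha_{l-1}\}),\quad (C_l,\{\alpha_{l-1},\alpha_l\}),\quad (G_2,\{\alpha_1\}).
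\]
\end{thmB}

The gradings of the cone structures in \cite{MS} are not in this list. Those of $(2,3,5)$ and $(3,6)$ distributions are, which explains why one has to pass to their cone bundles.

In \S\ref{sec-ode} we define quasi-contact structures of order $r$ and rank $m$. The structures of \cite{MS} are the cases $m(r-2)\le2$. The results of that section can be summarized as follows.

\begin{thmC}
Let $r\geq2$ and $(r,m)\ne(2,1)$. Variational systems of $m$ ODEs of order $r$, with a multiplier given up to a constant factor, are in local one-to-one correspondence with quasi-contact structures of order $r$ and rank $m$ carrying a transverse symmetry, given up to a constant factor, whose reduction is an ODE geometry. If $m(r-2)>2$, such a symmetry is unique up to a constant factor. If $m(r-2)\le2$, it need not be.
\end{thmC}

\subsection{Conventions}

All objects are real and smooth, and the theorems are local. Symmetries are assumed not to vanish so that local leaf spaces exist. We grade nilpotent Lie algebras positively, so the component $\fg_{-i}$ of a parabolic grading has degree $i$. Cohomology has trivial coefficients, $\partial$ is its differential, and $H^q(\fm)_i$ is the part of degree $i$.

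\section{Quotients of filtered structures}\label{sec-quot}

We first describe filtered $G_0$-structures by generators and relations. The same description, on a manifold of smaller dimension, defines quotient structures.

\subsection{Background on symbol algebras}

Let $\fm=\fm_1\oplus\dots\oplus\fm_k$, $k\ge2$, be a graded Lie algebra of dimension $n$ which is \emph{fundamental}, i.e.\ generated by $\fm_1$. Let $G_0$ be a closed group of graded automorphisms of $\fm$, viewed as a subgroup of $\mathrm{GL}(\fm_1)$.

Write $\fm=\ff/I$, where $\ff$ is the free Lie algebra on a basis $x_1,\dots,x_{n_1}$ of $\fm_1$. Let $\nu$ be the least integer such that the ideal $I$ is generated in degrees $\le\nu$. Then $2\le\nu\le k+1$. By Hopf's formula $H_2(\fm)=I/[\ff,I]$, the number $\nu$ is the highest degree occurring in $H^2(\fm)$. If $j_0$ denotes the lowest degree of the centre of $\fm$, then \eqref{star} reads
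\[
\nu\le j_0 .
\]
Fix homogeneous generators $R_\mu$ of $I$ of degrees $\le\nu$. Fix also homogeneous $B_1,\dots,B_n\in\ff$ whose classes $e_a$ form a basis of $\fm$, with $B_l=x_l$ for $l\le n_1$. Put $|a|=\deg B_a$.

\subsection{Definition and descriptions of quotient structures}

A \emph{$G_0$-system} on a manifold is a maximal family of local tuples $X=(X_1,\dots,X_{n_1})$ of vector fields, called \emph{frames}, with the following properties. Their domains cover the manifold, each tuple is linearly independent on a dense set, and any two are related on their overlap by a smooth $G_0$-valued function. An \emph{isomorphism} is a diffeomorphism taking frames to frames. An \emph{infinitesimal symmetry} is a vector field whose local flows are isomorphisms.

For $P\in\ff$, let $P(X)$ be the vector field obtained by substituting $X_l$ for $x_l$. Let $\cD^i$ be the sheaf of modules generated by the brackets of the $X_l$ of length at most $i$. For a $G_0$-valued function $g$ and $P\in\ff_i$, the Leibniz rule gives
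\begin{equation}\label{eq-gauge}
P(Xg)\equiv (gP)(X)\mod \cD^{i-1}.
\end{equation}
Hence the following conditions do not depend on the frame.

\begin{definition}
A \emph{quotient structure of type $(\fm,G_0)$} on a manifold $C$ is a bracket generating $G_0$-system such that
\[
P(X)\in\cD^{i-1}\qquad\text{for all $i$ and all }P\in I_i .
\]
Its \emph{defect} is $n-\dim C$. It is \emph{faithful} if the vector fields $B_a(X)$ with $|a|<\nu$ are linearly independent on a dense set.
\end{definition}

By induction, $\cD^i$ is generated by the fields $Z_a:=B_a(X)$ with $|a|\le i$, so the defect is non-negative. If it is zero, the $Z_a$ form a basis at every point. The frames then span a distribution with constant symbol $\fm$ and reduce its graded frame bundle to $G_0$. Thus quotient structures of defect zero are exactly the usual \emph{filtered $G_0$-structures of type $\fm$}. We denote manifolds with such a structure by $N$, and their filtrations by $T^1N\subset\dots\subset T^kN=TN$.

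\begin{definition}
A \emph{realization} of a quotient structure on $C$ is a filtered $G_0$-structure of type $\fm$ on a manifold $N$, with a submersion $\pi\colon N\to C$, such that every frame $X$ of $C$ is $\pi$-related to a frame $Y$ of $N$.
\end{definition}

Since $\pi_*$ is injective on $T^1N$ over a dense set, the \emph{lift} $Y$ is unique. If $\eta$ is a vertical infinitesimal symmetry, then $[\eta,Y_l]$ is a vertical section of $T^1N$, so it vanishes. Therefore $\eta$ commutes with the basis $B_a(Y)$. In particular, on a connected open set \emph{a vertical symmetry is determined by its value at one point}.

\begin{lemma}\label{lem-red}
Let $\fs$ be a Lie algebra of infinitesimal symmetries of $N$ whose nonzero elements vanish nowhere, and whose orbits meet $T^1N$ trivially on a dense set. Then $N$ locally realizes a unique quotient structure on the leaf space of $\fs$, called its \emph{symmetry reduction}. The reduction is faithful if and only if the orbits meet $T^{\nu-1}N$ trivially on a dense set.

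A single nowhere vanishing symmetry $\xi$ always lies outside $T^{j_0-1}N$ on a dense set.
\end{lemma}

\begin{proof}
Choose a frame along a transversal to the orbits and extend it by the local group action. This gives an invariant frame $Y$. The fields $B_a(Y)$ form an invariant basis, so the coefficients of each $P(Y)$ in this basis are invariant functions. Hence $Y$ projects to a frame of a quotient structure. Any two invariant frames differ by an invariant $G_0$-valued function, so they define the same structure. The criterion for faithfulness is immediate.

Near each point of a dense open set, $\xi$ is a section of some $T^jN$ which nowhere lies in $T^{j-1}N$. Since $[\xi,Y_l]=0$, its leading term in $\fm_j$ commutes with $\fm_1$ and is central. Thus $j\geq j_0$.
\end{proof}

\begin{example}
On $\RR^5$ consider the contact frame $(\partial_{p_1},\partial_{p_2},\partial_{q_1}+p_1\partial_t,\partial_{q_2}+p_2\partial_t)$ and $\xi=\partial_{q_1}$. The reduced frame is $(\partial_{p_1},\partial_{p_2},p_1\partial_t,\partial_{q_2}+p_2\partial_t)$. It defines a quotient structure on all of $\RR^4$ and degenerates along $p_1=0$, where $\xi$ is not transverse.
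\end{example}

\subsection{Admissible brackets}

Let $X$ be a frame of a quotient structure on an open set $U$. Choose smooth functions $g_\mu^a$ such that
\begin{equation}\label{eq-rel}
R_\mu(X)=\sum_{|a|<\deg R_\mu}g_\mu^a\,B_a(X).
\end{equation}

\begin{lemma}\label{lem-rec}
For every $P\in\ff_i$ there are smooth functions $P^a$ on $U$, $|a|\le i$, with the following properties.
\begin{enumerate}
\item The $P^a$ with $|a|=i$ are the coordinates of the class of $P$ in $\fm$.
\item Let $\pi$ be any smooth map into $U$, and let $Y$ be a tuple of vector fields which is $\pi$-related to $X$ and satisfies \eqref{eq-rel} with coefficients $\pi^*g_\mu^a$. Then $P(Y)=\sum(\pi^*P^a)B_a(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. After subtracting a constant combination of the $B_a$, we may assume $P\in I_i$. This space is zero for $i=1$. In general it is spanned by the $R_\mu$ of degree $i$, for which the claim is the hypothesis, and by the elements $[x_l,Q]$ with $Q\in I_{i-1}$. For the latter, induction gives
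\[
[x_l,Q](Y)=\sum_{|a|\le i-2}\Bigl(\pi^*(X_lQ^a)\,B_a(Y)+(\pi^*Q^a)\,[x_l,B_a](Y)\Bigr).
\]
Each $[x_l,B_a]$ here has degree at most $i-1$, so the induction hypothesis applies once more.
\end{proof}

Consider the bundle $\cA=U\times\fm$, filtered by $\cA^i=U\times(\fm_1\oplus\dots\oplus\fm_i)$. Define a surjective bundle map $\sharp\colon\cA\to TU$ by $\sharp e_a=Z_a$. A skew-symmetric $\RR$-bilinear bracket on sections of $\cA$ is \emph{admissible} if
\begin{itemize}
\item $[u,fv]=f[u,v]+(\sharp u)(f)\,v$ and $\sharp[u,v]=[\sharp u,\sharp v]$;
\item it respects the filtration and induces the bracket of $\fm$ on the associated graded bundle.
\end{itemize}
Put $c_{ab}^c=[B_a,B_b]^c$ for $a<b$. Lemma \ref{lem-rec} with $Y=X$ shows that
\begin{equation}\label{eq-bracket}
[e_a,e_b]=\sum_c c_{ab}^c\,e_c
\end{equation}
extends to an admissible bracket. For any admissible bracket, the first pair of conditions implies that
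\[
\Jac(u,v,w)=[u,[v,w]]+[v,[w,u]]+[w,[u,v]]
\]
is linear over functions and takes values in $K:=\ker\sharp$.

\begin{lemma}\label{lem-int}
If some admissible bracket satisfies $\Jac=0$, then near every point of $U$ the quotient structure is a symmetry reduction.
\end{lemma}

\begin{proof}
In this case $\cA$ is a transitive Lie algebroid. Over a ball $U$, every transitive Lie algebroid is isomorphic to a trivial one $TU\oplus(U\times\fs)$ \cite[\S8.2]{Ma}. Equivalently, its sections are the $S$-invariant vector fields on $N=U\times S$ for a Lie group $S$. Let $Y_a$ correspond to $e_a$, and put $Y=(Y_1,\dots,Y_{n_1})$. Since the associated graded bracket is that of $\fm$, the brackets of $Y$ of length at most $i$ span $\cA^i$, and $P(Y)$ lies in $\cA^{i-1}$ for $P\in I_i$. So $Y$ defines an $S$-invariant filtered $G_0$-structure of type $\fm$, and it projects to $X$.
\end{proof}

\section{Symmetry reduction and realization}\label{sec-real}

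In this section we invert symmetry reduction. We begin with arbitrary defect, and then express realizability in defect one by closed $2$-forms.

\subsection{Existence and uniqueness of realizations}

\begin{theorem}\label{thm-real}
Consider a faithful quotient structure on $C$, of any defect.
\begin{enumerate}
\item If $N,N'$ are realizations and $q\in N$, $q'\in N'$ lie over the same point, there is a unique germ of an isomorphism $(N,q)\to(N',q')$ covering the identity.
\item Every realization is locally a symmetry reduction. Its symmetry algebra $\fs$ is the algebra of all vertical symmetries, and so is determined by the quotient structure.
\item Realizations exist near every point as soon as they exist near each point of a dense subset. This happens if and only if the brackets \eqref{eq-bracket} satisfy $\Jac=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi\colon N\to C$ be a realization, let $Y$ be the lift of $X$, and put $Y_a=B_a(Y)$. There are functions $\tilde g_\mu^a$ on $N$ with $R_\mu(Y)=\sum\tilde g_\mu^aY_a$, where $|a|<\deg R_\mu\le\nu$. Projecting and comparing with \eqref{eq-rel} gives $\sum(\tilde g^a_\mu-\pi^*g^a_\mu)Z_a=0$. By faithfulness $\tilde g^a_\mu=\pi^*g^a_\mu$ on a dense set, and hence everywhere. Lemma \ref{lem-rec} now yields
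\begin{equation}\label{eq-str}
[Y_a,Y_b]=\sum_c(\pi^*c_{ab}^c)\,Y_c
\end{equation}
in every realization.

(1) The fields $(Y_a,Y_a')$ are tangent to $N\times_CN'$. By \eqref{eq-str} they span an involutive distribution there. Its leaf through $(q,q')$ is locally the graph of a diffeomorphism taking $Y_a$ to $Y'_a$. Conversely, an isomorphism covering the identity takes $Y$ to $Y'$, because lifts are unique. Its graph therefore lies in a leaf.

(3) By \eqref{eq-str} and the Jacobi identity for vector fields, $\Jac$ vanishes on the image of any realization. If these images are dense, it vanishes everywhere by continuity. Lemma \ref{lem-int} then gives realizations near every point.

(2) Since $\Jac=0$ on $\pi(N)$, part (1) identifies $N$ locally with the realization $U\times S$ of Lemma \ref{lem-int}. The generators of the $S$-action span the vertical spaces. As a vertical symmetry is determined by its value at one point, there are no others.
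\end{proof}

\begin{remark}
Local automorphisms covering the identity fix the lifted frames, so they act trivially on $TN/\fs$. The algebroids $TN/\fs$ of the local realizations therefore glue to a canonical transitive Lie algebroid on $C$. For connected $C$, a global realization as an invariant structure on a principal bundle exists if and only if this algebroid is integrable. By \cite{CF}, this is always the case when $\pi_2(C)$ is finite.
\end{remark}

\subsection{Conformally closed structures}\label{sec-closed}

Suppose that the defect is one, so that $K$ is a line bundle. A point is \emph{regular of weight $j$} if $K\subset\cA^j$ and $K\cap\cA^{j-1}=0$ in a neighbourhood of it. Regular points form a dense open set, and $j\geq2$ because frames are independent on a dense set.

Near a regular point, the image of $K_p$ in $\fm_j$ is a line $\fz_p$. It is central, since $[\cA,K]\subset K$ for any admissible bracket. Thus $j\ge j_0$. The subbundles $T^iC=\sharp\cA^i$ make $C$ a filtered manifold with symbol $\fm/\fz_p$ at $p$. The central extension $\fm\to\fm/\fz_p$ does not split, because $\fm$ is fundamental. Its class therefore spans a line $\ell_p\subset H^2(\fm/\fz_p)_j$.

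We use the standard weights of forms, cf.\ \cite{Ru}. A $q$-form $\varphi$ has \emph{weight $\ge i$} if it vanishes on $T^{i_1}C\times\dots\times T^{i_q}C$ whenever $i_1+\dots+i_q<i$. It then induces a cochain $\gr_i\varphi$ of degree $i$ on the symbol. When the formula for $\exd\varphi$ is evaluated on arguments of total degree at most $i$, the terms that differentiate values of $\varphi$ vanish. Hence $\exd\varphi$ has weight $\geq i$ and
\begin{equation}\label{eq-gr}
\gr_i\exd\varphi=\partial\gr_i\varphi .
\end{equation}

\begin{definition}\label{def-closed}
A $2$-form $\rho$ near a regular point of weight $j$ is \emph{compatible} if it has weight $\ge j$ and $\gr_j\rho$ is, at each point $p$, a cocycle representing a nonzero element of $\ell_p$. A quotient structure of defect one is \emph{conformally closed} if it has a closed compatible $2$-form near each point of a dense set of regular points.
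\end{definition}

For the symbols considered in \cite{MS}, the regular points of a reduction are those over which the symmetry is transverse. The PCQ structures are the conformally closed structures all of whose points are regular. The next proposition adapts the contactification of \cite{CSa,MS} to an arbitrary symbol.

\begin{proposition}\label{prop-form}
Near a regular point, a quotient structure of defect one is a symmetry reduction if and only if it has a closed compatible $2$-form.
\end{proposition}

\begin{proof}
Let $\rho=\exd\beta$ be compatible. On $N=U\times\RR$ put $\alpha=\exd t+\beta$, and let $\hat v$ denote the lift of a vector field $v$ to $\ker\alpha$. Then
\begin{equation}\label{eq-lift}
[\hat v,\hat w]=\widehat{[v,w]}-\rho(v,w)\,\partial_t .
\end{equation}
Let $T^iN$ be the lift of $T^iC$ for $i<j$, and its full preimage for $i\geq j$. By \eqref{eq-lift}, $N$ is a filtered manifold whose symbol is the central extension of $\fm/\fz_p$ by $-\gr_j\rho$. By compatibility, this extension is isomorphic to $\fm$ by a graded isomorphism covering the identity. Hence the lifts of the frames define a realization with symmetry $\partial_t$.

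Conversely, given a reduction by $\xi$, choose a $\xi$-invariant $1$-form $\alpha$ with $\alpha(\xi)=1$ and $\alpha(T^{j-1}N)=0$. Then $\exd\alpha$ is the pull-back of a closed form $\rho$. Formula \eqref{eq-lift}, with $\xi$ in place of $\partial_t$, shows that $\rho$ is compatible.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that $\fm$ has no nonzero central element of degree one.
\begin{enumerate}
\item If \eqref{star} holds, symmetry reduction is a bijection from isomorphism classes of germs $(N,q,\RR\xi)$, where $\xi$ is an infinitesimal symmetry with $\xi(q)\neq0$, to isomorphism classes of germs of conformally closed quotient structures of defect one. Every isomorphism between the reduced germs has a unique lift.
\item If \eqref{star} fails, there is a quotient structure which is the reduction of two structures with symmetry that are not locally isomorphic over the identity.
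\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regular points have weight $j\ge j_0\ge\nu$, so every quotient structure of defect one is faithful. By Lemma \ref{lem-red} and Proposition \ref{prop-form}, the reduction by $\xi$ exists and is conformally closed. Conversely, a conformally closed structure has realizations near a dense set of points. By Theorem \ref{thm-real}(2),(3) it is a symmetry reduction near every point, regular or not. Isomorphisms lift uniquely by Theorem \ref{thm-real}(1), and the lifts preserve $\RR\xi$ by Theorem \ref{thm-real}(2).

(2) Put $j=j_0$, so $2\le j<\nu$. Choose a central line $\fz\subset\fm_j$ and $\zeta\in\fm_j^*$ which is nonzero on $\fz$. Then $c=\partial\zeta$ is a cocycle on $\fm/\fz$, and its class spans $\ell$. Let $\omega$ be a cocycle representing a nonzero class in $H^2(\fm)_\nu$. Write $\omega=\omega_0+\zeta\wedge\lambda$, where $\omega_0$ and $\lambda$ are cochains on $\fm/\fz$. The equation $\partial\omega=0$ becomes
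\[
\partial\lambda=0,\qquad \partial\omega_0+c\wedge\lambda=0 .
\]
Let $C$ be the simply connected group with Lie algebra $\fm/\fz$, with the quotient structure given by its left-invariant frame. Regard cochains as left-invariant forms. Then $\lambda=\exd u$ for a function $u$ vanishing at the identity. Near the identity the forms
\[
\rho_0=c,\qquad \rho_1=(1+u)\,c+\omega_0
\]
are closed and compatible. Let $(N_0,\alpha_0)$ and $(N_1,\alpha_1)$ be the corresponding realizations from Proposition \ref{prop-form}.

Suppose that $\Phi\colon N_0\to N_1$ is a local isomorphism over the identity of $C$. Then $\Phi_*\partial_t$ is a vertical symmetry, so $\Phi_*\partial_t=\kappa\,\partial_t$ for a constant $\kappa$. Thus $\Phi^*\alpha_1-\kappa\alpha_0$ is the pull-back of a $1$-form $\eta$ which vanishes on $T^1C$, and
\[
(1+u-\kappa)\,c+\omega_0=\exd\eta .
\]
A fundamental Lie algebra has no nonzero $1$-cocycles of degree $\geq2$. So \eqref{eq-gr} shows inductively that, whenever $\exd\eta$ has weight $\geq i$, so does $\eta$, and then $\gr_i\exd\eta$ is a coboundary. For $i=j$ this gives $1+u-\kappa=0$ on an open set. Hence $\lambda=0$ and $\exd\eta=\omega_0=\omega$. For $i=\nu$ it now shows that $\omega$ is a coboundary, a contradiction.
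\end{proof}

\subsection{Obstructions to realizability}

The equation $\Jac=0$ decides realizability by differentiation alone. At regular points its essential components can be identified.

\begin{theorem}\label{thm-obstr}
Consider a faithful quotient structure of defect one, all of whose points are regular of weight $j$. There are invariants $\mathbf O_i$, $i>j$, with values in $H^3(\fm)_i\otimes K$, each defined where the preceding ones vanish identically, which transform tensorially under changes of frame. The structure is locally a symmetry reduction if and only if they all vanish.
\end{theorem}

\begin{proof}
An admissible bracket defines an operator $\exd$ on $K$-valued forms on $\cA$ by the usual formula, with $u$ acting on sections of $K$ as $[u,\cdot\,]$. Weights are defined by the filtration of $\cA$, and \eqref{eq-gr} holds for the same reason as before. The form $\Jac$ has weight $>j$, since $\fm$ satisfies the Jacobi identity and $K\cap\cA^{j-1}=0$. It satisfies $\exd\Jac=0$, an identity valid for any skew-symmetric bracket.

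The other admissible brackets are obtained by adding a $K$-valued $2$-form $\varphi$ of weight $\ge l$, with $l>j$. This changes $\Jac$ by $\exd\varphi$ plus the cyclic sum of $\varphi(u,\varphi(v,w))$, which has weight $>l$. So the change has weight $\geq l$ and leading part $\partial\gr_l\varphi$.

Suppose that some admissible bracket has $\Jac$ of weight $\ge i$. Let $\mathbf O_i$ be the class of the cocycle $\gr_i\Jac$. If $\mathbf O_i=0$, a suitable $\varphi$ raises the weight of $\Jac$ to $i+1$, so that $\mathbf O_{i+1}$ is defined.

To see that $\mathbf O_i$ is independent of the bracket, let two such brackets differ by $\varphi$ of weight $\ge l>j$. If $l\geq i$, the two cocycles differ by a coboundary. If $l<i$, then $\partial\gr_l\varphi=0$. Faithfulness gives $l>j\ge\nu$, so $\gr_l\varphi=\partial\gr_l\psi$ for a $K$-valued $1$-form $\psi$ of weight $\ge l$. The form $\psi$ vanishes on $K$. The map $\mathrm{id}+\psi$ preserves $\sharp$ and the filtration, and induces the identity on $\fm$. Pulling back the first bracket by this map adds $\exd\psi$ to it and leaves $\gr_i\Jac$ unchanged. This raises $l$, and we conclude by induction.

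By \eqref{eq-gauge}, a change of frame $g$ is covered by a filtered isomorphism of the bundles $\cA$ which commutes with $\sharp$ and induces $g$ on $\fm$. It takes admissible brackets to admissible brackets, so the $\mathbf O_i$ are tensorial.

If all $\mathbf O_i$ vanish, we reach $\Jac=0$ after finitely many steps, and Lemma \ref{lem-int} applies. The converse follows from Theorem \ref{thm-real}(3).
\end{proof}

\section{Parabolic geometries with an infinitesimal symmetry}\label{sec-par}

Let $\fg$ be a $|k|$-graded real Lie algebra with simple complexification, $k\ge2$. Take $\fm=\fg_-$, and let $G_0$ be the Levi subgroup in $\operatorname{Aut}(\fg)$. Regular normal parabolic geometries of this type are equivalent to filtered $G_0$-structures of type $\fm$ \cite[\S3.1]{CS}. The one exception is contact projective geometry, where our statements concern only the underlying contact structure.

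The complexified grading is given by a set $\Sigma$ of simple roots. The \emph{height} of a root is the sum of its coefficients at $\Sigma$, and $k$ is the height of the highest root $\theta=\sum\theta_\gamma\gamma$. We use the Bourbaki numbering and identify $B_2=C_2$, $D_3=A_3$.

\begin{theorem}\label{thm-parabolic}
The algebra $\fg_-$ satisfies \eqref{star} if and only if the complexified grading is none of
\[
(A_l,\{\alpha_i,\alpha_{i+1}\}),\quad (B_l,\{\alpha_l\}),\quad (C_l,\{\alpha_{l-1}\}),\quad (C_l,\{\alpha_{l-1},\alpha_l\}),\quad (G_2,\{\alpha_1\}).
\]
\end{theorem}

\begin{proof}
We may complexify. The centralizer of $\fg_-$ in $\fg$ is an irreducible $\fg_0$-module containing $\fg_{-k}$. So the centre of $\fg_-$ is $\fg_{-k}$, and \eqref{star} fails exactly when $\nu=k+1$.

By Kostant's theorem \cite{Ko}, the irreducible components of $H^q(\fg_-)$ correspond to the Weyl group elements of length $q$ whose inversion sets consist of roots of positive height. The weight of a component is given by the sum of these roots, and its degree by the sum of their heights. For $q=2$ the inversion sets are $\{\alpha,\beta+b\alpha\}$, where $\alpha\in\Sigma$, $\beta\neq\alpha$ is simple, and $b=-\langle\beta,\alpha^\vee\rangle$. Thus $\nu=k+1$ if and only if some such root $\beta+b\alpha$ has height $k$.

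The coefficients of $\theta$ are positive and dominate those of every root. Therefore $\beta+b\alpha$ has height $k$ in exactly two situations.
\begin{itemize}
\item $\Sigma=\{\alpha\}$ and $\theta_\alpha=b$. As $k\ge2$, the root $\alpha$ is the short end of a multiple edge. The equality holds for $B_l$, $C_l$ and $G_2$. It fails for $F_4$, where $\theta_\alpha=4$.
\item $\Sigma=\{\alpha,\beta\}$, $\theta_\alpha=b$ and $\theta_\beta=1$. For $b=1$ one needs adjacent nodes with coefficient one, which occur only in $A_l$. For $b\ge2$ the long end of a multiple edge must have coefficient one. This occurs only in $C_l$, and there $\theta_\alpha=b=2$.
\end{itemize}
These are the five families listed.
\end{proof}

Theorem \ref{thm-main}(1) thus covers the parabolic quasi-contact cone structures of \cite{MS}, now at all points where the symmetry is nonzero. It also covers, for example, CR structures of dimension at least five and quaternionic contact structures of dimension at least eleven.

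\begin{remark}
For the Borel grading of $G_2$, the two components of $H^3(\fg_-)$ have weights $6\alpha_1+2\alpha_2$ and $4\alpha_1+4\alpha_2$. Subtracting $\theta=3\alpha_1+2\alpha_2$, Theorem \ref{thm-obstr} gives two scalar obstructions, of weights $3\alpha_1$ and $\alpha_1+2\alpha_2$. These are the weights of the two conditions of Fels \cite{Fe} for a fourth order ODE to be variational, see \cite[\S5.1]{MS}.

If $\fg$ is simply laced, then $H^3(\fg_-)$ has degrees at most $1+2+3$. In that case, for $k\geq6$, every quotient structure of defect one is locally a symmetry reduction.
\end{remark}

\section{Quasi-contact structures from variational ODEs of arbitrary order}\label{sec-ode}

We now apply the correspondence to ODEs. The symbols that arise are in general not parabolic.

\subsection{Quasi-contact structures of higher order}

Let $r\ge2$ and $(r,m)\ne(2,1)$. Let $h$ be a non-degenerate bilinear form on $W=\RR^m$ with $h(v,w)=(-1)^rh(w,v)$. Then $mr$ is even and at least $4$. Put
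\[
\fq=\RR\se\oplus W_1\oplus\dots\oplus W_r\oplus\RR\sz ,
\]
where $W_i=\{w_i:w\in W\}$ is a copy of $W$ in degree $i$, and $\se,\sz$ have degrees $1,r+1$. The nonzero brackets are
\[
[\se,w_i]=w_{i+1}\quad(i<r),\qquad [v_i,w_{r+1-i}]=(-1)^ih(v,w)\,\sz .
\]
This is a fundamental graded Lie algebra with centre $\RR\sz$. Let $G_0$ be the group of its graded automorphisms preserving $\RR\se$ and $W_1$. It rescales $\se$ and acts on $W_1$ by conformal transformations of $h$.

\begin{definition}
A \emph{quasi-contact structure of order $r$ and rank $m$} is a filtered $G_0$-structure of type $\fq$.
\end{definition}

Such a structure has a splitting $T^1N=\cE\oplus\cV$, and $T^rN$ is a maximally non-integrable hyperplane distribution with characteristic line $\cE$. The inequality $m(r-2)\le2$ holds exactly for $(r,m)=(4,1)$, $(3,2)$ and $(2,m)$. In these cases one obtains the structures of \cite[\S2.2]{MS}, whose flat models have symmetry algebras $\fg_2$, $\mathfrak{so}(3,4)$ and $\mathfrak{so}(p+2,q+2)$, $p+q=m$.

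\begin{lemma}\label{lem-q}
The algebra $\fq$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Since $j_0=k=r+1$, it suffices to show that every $2$-cocycle $\omega$ of degree $r+2$ vanishes. Put $\lambda=\omega(\sz,\cdot\,)$. On $\fa=\bigoplus W_i$ the bracket is $\Omega\otimes\sz$ for a symplectic form $\Omega$, and the cocycle identity reads $\Omega\wedge\lambda|_\fa=0$. As $\dim\fa\ge4$, this gives $\lambda|_\fa=0$.

Fix $v,w\in W$. Put $a_i=\omega(v_i,w_{r+2-i})$ for $2\le i\le r$, and $a_1=a_{r+1}=0$. The cocycle identity on $(\se,v_i,w_{r+1-i})$ is
\[
a_i+a_{i+1}+(-1)^ih(v,w)\lambda(\se)=0,\qquad 1\le i\le r .
\]
The alternating sum of these equations is $r\,h(v,w)\lambda(\se)=0$. Hence $\lambda=0$, and then all $a_i$ vanish. These are all the components of $\omega$.
\end{proof}

\subsection{Variationality}

Consider a system
\begin{equation}\label{eq-ode}
y_r=f(x,y_0,\dots,y_{r-1}),\qquad y_i\in\RR^m,
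\end{equation}
on an open set $C\subset J^{r-1}(\RR,\RR^m)$. Let $D$ be the total derivative and $\theta_i=\exd y_i-y_{i+1}\exd x$ the contact forms. We use the same notation for the pull-backs of the $\theta_i$ to $C$, and write $\Gamma$ for the vector field induced on $C$ by $D$. A \emph{multiplier} is an invertible matrix function $\Lambda$ on $C$ such that, locally,
\[
\Lambda\,(y_r-f)=E(L):=\sum_{i\ge0}(-D)^iL_{y_i}
\]
for a Lagrangian $L$ of any finite order. The system is \emph{variational} if it has a multiplier.

The fields $\Gamma$ and $\partial_{y_{r-1}}$ generate the filtration $T^iC=\langle\Gamma,\partial_{y_{r-1}},\dots,\partial_{y_{r-i}}\rangle$. Its symbol is $\fq/\RR\sz$, with $w_i$ corresponding to $(-1)^{i-1}w^a\partial_{y^a_{r-i}}$. A conformal class of bilinear forms on $\langle\partial_{y_{r-1}}\rangle$, modelled on $h$, therefore defines a quotient structure of type $(\fq,G_0)$ and defect one. It is everywhere regular of weight $r+1$. We call such structures \emph{ODE geometries}. Two systems with multipliers are \emph{equivalent} if the ODE geometries defined by the conformal classes of the multipliers are isomorphic.

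For even $r$ the next lemma is essentially \cite[Theorem 2.6]{AT}, and the case $(r,m)=(3,2)$ is in \cite[\S3.3]{MS}. We give a proof for all orders along the same lines.

\begin{lemma}\label{lem-var}
An invertible matrix function $\Lambda$ is a multiplier if and only if, locally,
\[
\Lambda_{ab}=\rho(\partial_{y_0^a},\partial_{y_{r-1}^b})
\]
for a closed $2$-form $\rho$ of weight $\ge r+1$ with $\iota_\Gamma\rho=0$. In that case $\Lambda^{\mathsf T}=(-1)^r\Lambda$, and $\rho$ is compatible with the ODE geometry defined by the conformal class of $\Lambda$. Every closed compatible form of an ODE geometry arises in this way.
\end{lemma}

\begin{proof}
The weight condition implies $\rho(\partial_{y_i},\partial_{y_l})=0$ for $i+l\ge r$, and is equivalent to it when $\iota_\Gamma\rho=0$.

Suppose that $E:=E(L)=\Lambda(y_r-f)$. Let $\exd_V$ be the vertical differential on the infinite jet space. Integration by parts gives $\exd_VL=E_a\theta_0^a+\cL_D\eta$ for a contact $1$-form $\eta$. For $\varpi=\exd_V\eta$ it follows that
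\[
\exd(L\,\exd x+\eta)=E_a\theta_0^a\wedge\exd x+\varpi,\qquad \cL_D\varpi=\theta_0^a\wedge\exd_VE_a .
\]
Call $i+l$ the order of $\theta^a_i\wedge\theta^b_l$. The part of $\cL_D$ which raises the order is the derivation $\theta_i\mapsto\theta_{i+1}$. It is injective on $2$-forms, being multiplication by $s+t$ when $\theta_i\otimes\theta_l$ is encoded by $s^it^l$. The right side of the second equation has order at most $r$, so $\varpi$ has order at most $r-1$. Comparing the coefficients of $\theta_0^a\wedge\theta^b_r$ shows that the coefficient of $\theta_0^a\wedge\theta^b_{r-1}$ in $\varpi$ is $\Lambda_{ab}$. By the first equation, the restriction of $\varpi$ to the infinite prolongation of \eqref{eq-ode} is closed. It is the required form $\rho$.

Conversely, let $\rho$ be given and put $u=\lfloor(r-1)/2\rfloor\le r-2$. The form $\rho$ vanishes on the fibres of $C\to J^u$. After subtracting an exact form, a local primitive of $\rho$ vanishes on these fibres too. It can then be written as
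\[
\beta=L\,\exd x+\sum_{i=0}^{u}p^i_a\,\theta^a_i
\]
with functions $L,p^i_a$ on $C$. Put $p^i=0$ for $i<0$ and for $i>u$. The equation $\iota_\Gamma\exd\beta=0$ reads
\[
L_{y_i}=\Gamma p^i+p^{i-1}.
\]
Since $r-1>u$, we have $\partial p^i_a/\partial y^b_{r-1}=\rho(\partial_{y^b_{r-1}},\partial_{y^a_i})$. This is $-\Lambda_{ab}$ for $i=0$ and zero for $i\ge1$. Hence $\Gamma p^i=Dp^i$ for $i\ge1$, and the sum defining $E(L)$ telescopes:
\[
E(L)=\Gamma p^0-Dp^0=\Lambda\,(y_r-f).
\]

Finally, $\gr_{r+1}\rho$ is a cocycle by \eqref{eq-gr}. The cocycle identity on $(\se,v_i,w_{r-i})$ gives
\[
(\gr_{r+1}\rho)(v_i,w_{r+1-i})=-(-1)^i\Lambda(v,w).
\]
This proves the symmetry of $\Lambda$ and the compatibility. The algebra $\fq/\RR\sz$ has no nonzero $2$-coboundaries of degree $r+1$. So the leading part of any compatible form $\rho$ is a nonzero multiple of $\Omega$. It follows that $\iota_\Gamma\rho=0$ and that the matrix $\Lambda$ defined by $\rho$ lies in the given conformal class.
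\end{proof}

\begin{theorem}\label{thm-ode}
Let $r\geq2$ and $(r,m)\ne(2,1)$. Symmetry reduction is a local one-to-one correspondence between
\begin{enumerate}
\item quasi-contact structures of order $r$ and rank $m$ with a transverse symmetry, given up to a constant factor, whose reduction is an ODE geometry, and
\item variational systems \eqref{eq-ode} with a multiplier, given up to a constant factor.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-q}, Theorem \ref{thm-main}(1) applies to $\fq$. By Proposition \ref{prop-form} and Lemma \ref{lem-var}, an ODE geometry is a symmetry reduction if and only if its conformal class contains a multiplier.

It remains to see that this multiplier is unique up to a constant. Two closed compatible forms give realizations which are isomorphic over the identity. The form $\alpha$ is determined by $\ker\alpha=T^rN$ and $\alpha(\xi)=1$, and $\xi$ is determined up to a constant. So the two $2$-forms, and hence the two multipliers, differ by a constant factor.
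\end{proof}

Following \cite{MS}, we call the structure in (1) the \emph{quasi-contactification} of the variational system.

\subsection{Recovering the symmetry}

In \cite{MS} the symmetry is an additional datum. The last theorem shows that, for ODE geometries, this happens only in the parabolic cases. For $m=1$ it is a version of the result of Doubrov and Zelenko \cite[\S2]{DZ} on the equations $z'=L$.

\begin{theorem}\label{thm-rigid}
If $m(r-2)>2$, a germ of a quasi-contact structure of order $r$ and rank $m$ has, up to a constant factor, at most one transverse symmetry whose reduction is an ODE geometry. Consequently, two variational systems with multipliers are locally equivalent if and only if their quasi-contactifications are locally isomorphic, with no condition on the symmetries.

If $m(r-2)\le2$, uniqueness fails for the flat model.
\end{theorem}

\begin{proof}
Let $\xi,\xi'$ be two such symmetries, and let $\alpha$ be a $1$-form with kernel $T^rN$. Pull back $x$, $y_i$ and $\theta_i$ from the reduction by $\xi$. Put $F=T^{r-1}N\cap\ker\exd x$. Then $T^{r-1}N=\cE\oplus F$ and
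\[
T^{r-1}N\oplus\langle\xi\rangle=\ker\theta_0,\qquad F\oplus\langle\xi\rangle=\ker\{\exd x,\exd y_0\}.
\]
The second distribution is involutive. Define $F'$ in the same way from $\xi'$.

On $T^{r-1}N$ the form $\exd\alpha$ has $\cE\oplus\cV$ in its kernel. Its leading part pairs $W_i$ non-degenerately with $W_{r+1-i}$ for $2\le i\le r-1$. Hence $\exd\alpha|_F$ has rank $m(r-2)\ge4$. Since $F\cap F'$ has codimension at most one in $F$, the form $\exd\alpha$ is nonzero on it at every point.

On a dense open set $F\cap F'$ has locally constant rank. There it has local sections $v,w$ with $\alpha([v,w])\neq0$. By involutivity, $[v,w]$ lies in both $F\oplus\langle\xi\rangle$ and $F'\oplus\langle\xi'\rangle$. Therefore
\[
T^{r-1}N\oplus\langle\xi\rangle=T^{r-1}N\oplus\langle[v,w]\rangle=T^{r-1}N\oplus\langle\xi'\rangle .
\]
By continuity, $\theta_0(\xi')=0$ everywhere.

Lift $\Gamma$ to a section of $\cE$. We have $[\Gamma,\xi']\in\cE$ and $\cL_\Gamma\theta_i=\theta_{i+1}$ for $i\le r-2$. By induction $\theta_i(\xi')=0$ for all $i$, so $\xi'=a\xi+b\Gamma$ for some functions $a,b$. For a section $v$ of $\cV$,
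\[
0\equiv[\xi',v]\equiv-v(a)\,\xi+b\,[\Gamma,v]\mod T^1N .
\]
This gives $b=0$ and $v(a)=0$. Then $[\Gamma,\xi']\in\cE$ gives $\Gamma(a)=0$. As $T^1N$ is bracket generating, $a$ is constant. It follows that every isomorphism of quasi-contactifications preserves $\RR\xi$ and descends to the leaf spaces.

Now let $m(r-2)\le2$. Take the left-invariant structure on the group with Lie algebra $\fq$, and let $\xi$ be generated by $\sz$. The reduction is the geometry of the system $y_r=0$. The symmetry algebra of this flat model is simple, so $\RR\xi$ is not an ideal in it. Hence some local automorphism close to the identity takes $\xi$ to a symmetry $\xi'\notin\RR\xi$. The symmetry $\xi'$ is again transverse, and its reduction is again an ODE geometry.
\end{proof}

\end{document}
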